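# Exact semiclassical quench dynamics of the heavy one-dimensional Bose polaron

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a heavy impurity that is suddenly coupled to a weakly interacting one-dimensional Bose gas. We determine the exponent of its Green's function to leading order in the Lieb parameter and to all orders in the impurity coupling. The relevant saddle point is integrable, and at finite temperature it reduces to a closed set of equations for two spectral curves. From these curves we obtain the quasi-particle residue in closed form. This fixes the amplitude of the orthogonality catastrophe and of the thermally broadened absorption edge, from weak to strong coupling. We also show that beyond a critical attraction the mean-field condensate never relaxes to a stationary polaron.

## I. Introduction

An impurity in a quantum medium dresses itself with excitations and becomes a polaron. Cold-atom experiments can tune the impurity coupling and follow this dressing in time [1]. Their central observables are the impurity Green's function $G(t)$, measured by Ramsey interferometry, and its Fourier transform, the absorption spectrum.

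In one dimension the impurity strongly deforms the gas, and including this deformation gives accurate polaron energies [2]. Jager and Barnett [3] extended the idea to quenches at finite temperature with a truncated Wigner method. For $G(t)$ they had to discard terms quadratic in the quantum fields. They describe this step as ad hoc, and it limits their spectra to weak and intermediate coupling.

Later work has treated the quench with product states [4,5] and with truncated Wigner fluctuations in the impurity frame [6]. The thermal Green's function has recently been calculated by a second-order linked-cluster expansion [7]. Luttinger-liquid theory gives the exponent of the absorption edge at any coupling [8], but its amplitude requires a microscopic overlap [9]. Such overlaps are known for quantum-integrable impurities [10,11]. A heavy impurity in the bulk of an interacting Bose gas is not one of these.

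In this work we keep the terms discarded in Ref. [3], which contribute to $\ln G$ at its leading order $\gamma^{-1/2}$. Our main results are the finite-temperature equations (13) and (14), the residue (24) and (26), and the edge amplitude (28). To our knowledge they are new.

The tools have a long history. Robin boundary conditions preserve the integrability of the nonlinear Schrödinger equation [12], and they describe even solutions with a delta potential [13]. We use Dubrovin's equations and separation of variables [14]. Imaginary-time saddle points have been applied to emptiness formation [15] and solved by inverse scattering for interface growth [16]. Semiclassical overlaps of a related form occur in spin chains [17].

Section II derives the closed equations and discusses their validity. Section III treats the post-quench condensate, the residue and the spectrum. Section IV concludes.

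## II. Methodology

### A. The saddle point for the Green's function

We consider bosons of density $n_0$ on a ring, with

$$
\hat H=\frac{\hat P^2}{2M}+\int dx\,\hat\phi^\dagger\Big[-\frac{\partial_x^2}{2m}+\frac{g_{\rm BB}}2\hat\phi^\dagger\hat\phi+g_{\rm IB}\,\delta(x-\hat X)\Big]\hat\phi . \tag{1}
$$

We set $\hbar=m=c=1$, where $c$ is the speed of sound. The parameters are the ring length $L$, the temperature $T=1/\beta$, and

$$
n=\gamma^{-1/2},\qquad \lambda=2h=\sqrt\gamma\,g_{\rm IB}/g_{\rm BB},\qquad \gamma=mg_{\rm BB}/n_0 .
$$

We take $n\to\infty$ at fixed $\lambda$, $L$ and $T$. The impurity is pinned at $x=0$ until Sec. II D.

Let $\hat H_0$ be the Hamiltonian without impurity coupling. The Green's function is

$$
G(t)=\mathrm{Tr}\big[e^{-\beta \hat H_0}e^{i\hat H_0t}e^{-i\hat Ht}\big]\big/\mathrm{Tr}\,e^{-\beta \hat H_0}.
$$

For $t=-i\tau$ with $0<\tau<\beta$, it is a path integral over imaginary time $\sigma$ in which the coupling acts only for $0<\sigma<\tau$. The action is proportional to $n$, so $G(-i\tau)=e^{-nf(\tau)+o(n)}$ with

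$$
f=\min\Big\{\int_0^\beta\! d\sigma\!\int\! dx\Big[\frac{\rho v^2}2+\frac{\rho_x^2}{8\rho}+\frac{(\rho-1)^2}2\Big]+\lambda\int_0^\tau\!\rho(0,\sigma)\,d\sigma\Big\}. \tag{2}
$$

The density and velocity are periodic and obey $\rho_\sigma+(\rho v)_x=0$ and $\int\rho\,dx=L$.

The functional is strictly convex in $(\rho,\rho v)$. Its minimiser is therefore unique, and hence symmetric under $x\to-x$. This symmetry is what makes the problem solvable.

We write $v=\theta_x$, $p=\sqrt\rho\,e^{\theta}$ and $q=\sqrt\rho\,e^{-\theta}$. On $0<x<L$ the Euler–Lagrange equations are

$$
q_\sigma=\tfrac12q_{xx}-(pq-1)q,\qquad -p_\sigma=\tfrac12p_{xx}-(pq-1)p . \tag{3}
$$

Both fields are even about $L/2$. While the coupling is on, they satisfy $q_x=\lambda q$ and $p_x=\lambda p$ at $x=0^+$, and they conserve

$$
\mathcal E_\lambda=\tfrac12\int\big[p_xq_x+(pq-1)^2\big]dx+\lambda\rho(0).
$$

While it is off, the same holds with $\lambda=0$. Differentiating Eq. (2) gives $f'(\tau)=\lambda\rho(0,\tau)=\mathcal E_\lambda-\mathcal E_0$.

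### B. The two spectral curves of the quench

Equations (3) are the compatibility conditions of $F_x=UF$ and $F_\sigma=VF$, where

$$
U=\begin{pmatrix}z&q\\p&-z\end{pmatrix},\qquad
V=\begin{pmatrix}V_{11}&zq+q_x/2\\ zp-p_x/2&-V_{11}\end{pmatrix},\qquad V_{11}=z^2+\frac{1-pq}2 . \tag{4}
$$

Let $\mathcal T(z)=\begin{pmatrix}A&B\\C&D\end{pmatrix}$ propagate $F$ from $x=0$ to $x=L$. Its entries are entire in $z$, and $\det\mathcal T=1$.

For even fields, the identity $\sigma_3U(-z)\sigma_3=-U(z)$ gives $\mathcal T(z)^{-1}=\sigma_3\mathcal T(-z)\sigma_3$. Thus $D(z)=A(-z)$, and $B$ and $C$ are even. With $\kappa=\sqrt{z^2+1}$, the uniform state has

$$
A=\cosh L\kappa+z\,\frac{\sinh L\kappa}\kappa,\qquad B=C=\frac{\sinh L\kappa}\kappa .
$$

We insert the boundary conditions into $\mathcal T_\sigma=V(L)\mathcal T-\mathcal TV(0)$. With $p$ and $q$ evaluated at the impurity,

$$
\begin{aligned}
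A_\sigma&=(z-h)(qC-pB),& D_\sigma&=-(z+h)(qC-pB),\\
B_\sigma&=2V_{11}B-qY_\lambda,& Y_\lambda&\equiv(z+h)A-(z-h)D .
\end{aligned} \tag{5}
$$

It follows that the odd entire function

$$
\Delta_\lambda(z)=(z+h)A+(z-h)D \tag{6}
$$

is conserved while the coupling is on. Likewise $\Delta_0=z(A+D)$ is conserved while it is off.

Denote the zeros of $B$ by $\pm z_j$. At these points $AD=1$, and Eq. (5) gives

$$
Y_\lambda^2=\Delta_\lambda^2-4(z^2-h^2),\qquad \frac{dz_j}{d\sigma}=\frac{qY_\lambda(z_j)}{B'(z_j)} . \tag{7}
$$

The zeros therefore move on one fixed curve before the switch and on another after it.

We also need the behaviour at large $z$. For $\mathrm{Re}\,z>0$, the growing solution has

$$
\frac{F_2}{F_1}=\frac p{2z}-\frac{p_x}{4z^2}+\frac{p_{xx}-qp^2}{8z^3}+\dots,\qquad (\ln F_1)_x=z+q\frac{F_2}{F_1},
$$

and the decaying one has $F_1/F_2\simeq-q/2z$. For any smooth even fields with $\int pq\,dx=L$, these expansions give

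$$
B\simeq\frac{q(0)e^{zL}}{2z},\qquad \frac DA\simeq\frac{\rho(0)}{4z^2},\qquad \ln(A+D)=L\kappa-\frac{\mathcal E_0}{4z^3}+O(z^{-4}). \tag{8}
$$

In the last formula $\int qp_x$ vanishes by parity. The boundary term from $\int qp_{xx}$ cancels against the mismatch of $F_2/F_1$ at the two ends. Since $\Delta_\lambda=(z+h)(A+D)-2hD$,

$$
\Delta_\lambda=(z+h)\exp\Big[L\kappa-\frac{\mathcal E_\lambda}{4z^3}+O(z^{-4})\Big]. \tag{9}
$$

Near the imaginary axis one adds the mirror terms from $z\to-z$. The errors are then uniform relative to $e^{L|\mathrm{Re}\,z|}$.

Now let $\Phi$ be odd and entire, with $\Phi=O(e^{L|\mathrm{Re}\,z|}/|z|^2)$. Suppose that $z^2e^{-zL}\Phi\to\Phi_\infty$ along rays in $\mathrm{Re}\,z>0$. We integrate $\Phi/B\simeq2\Phi_\infty/(qz)$ over the circles $|z|=(N+\frac12)\pi/L$ and let $N\to\infty$. The residues at $\pm z_j$ are equal, so Eq. (7) yields the sum rule

$$
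\sum_j\frac{\Phi(z_j)}{Y_\lambda(z_j)}\frac{dz_j}{d\sigma}=\Phi_\infty . \tag{10}
$$

### C. Closed equations at finite temperature

Put $y_l=\pi l/L$ and $k_l=\sqrt{1+y_l^2}$. The Bogoliubov energies are then $\epsilon_l=2k_ly_l$.

Subtract from $\Delta_\lambda$ its value on the uniform state and divide by $z\sinh(L\kappa)/\kappa$. The result is even and is $O(z^{-2})$ on the circles above. Its only singularities are simple poles at $z=\pm ik_l$. Its partial-fraction expansion gives

$$
\Delta_\lambda=2z\cosh L\kappa+\lambda z\frac{\sinh L\kappa}\kappa-\frac12\sum_{l\ge1}e_l\varphi_l,\qquad
\varphi_l=\frac{z\sinh L\kappa}{\kappa\,(z^2+k_l^2)} . \tag{11}
$$

Equation (9) shows that $e_l=O(l^{-2})$ and $\mathcal E_\lambda=\lambda+\sum_le_l$. The function $\Delta_0$ has the same form, with $\lambda=0$ and coefficients $e_l^0$.

At each switching time both curves belong to the same field configuration. Equation (6) then determines

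$$
A(z)=\frac{\Delta_0}{2z}+\frac{\Delta_\lambda-\Delta_0}{\lambda}. \tag{12}
$$

The points $z_j(0)$ and $z_j(\tau)$ are thus roots of the explicit equation $A(z)A(-z)=1$. Taking $\Phi=\varphi_l$ in Eq. (10), for which $\Phi_\infty=\frac12$, and integrating over the two time intervals gives

$$
\boxed{\;2\sum_j\int_{z_j(0)}^{z_j(\tau)}\frac{\varphi_l\,dz}{Y_\lambda}=\tau,\qquad
2\sum_j\int_{z_j(\tau)}^{z_j(0)}\frac{\varphi_l\,dz}{Y_0}=\beta-\tau\;} \tag{13}
$$

for every $l\ge1$. Here $Y$ is the square root defined by Eq. (7). The Green's function follows from $f(0)=0$ and

$$
\boxed{\;f'(\tau)=\lambda+\sum_l\big(e_l-e_l^0\big).\;} \tag{14}
$$

No fields or stochastic averages remain, and there are two equations for each pair $(e_l,e_l^0)$. They hold for either sign of $\lambda$. The roots and contours are selected by continuity from weak coupling, which we now work out as a check.

For small $\lambda$ only the term $j=l$ contributes at leading order. Write $z=ik$, $y=\sqrt{k^2-1}$, $A=e^{iP}$ and $\xi_\pm=L(y-y_l)\pm(P-\pi l)$. With $d_\pm=h/y_l\pm h/k_l$, the curves become the hyperbolas

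$$
\xi_+\xi_-=\frac{Le_l^0}{4y_l^2},\qquad (\xi_+-d_+)(\xi_--d_-)=d_+d_-+\frac{Le_l}{4y_l^2}.
$$

Their intersections have the form $(d_+a_1,d_-a_2)$ and $(d_+a_2,d_-a_1)$. On the coupled curve, $2\varphi_l\,dz/Y_\lambda=-d\ln(\xi_+-d_+)/\epsilon_l$. Equations (13) therefore reduce to

$$
1-a_2=e^{-\epsilon_l\tau}(1-a_1),\qquad a_1=e^{-\epsilon_l(\beta-\tau)}a_2 .
$$

Since $e_l-e_l^0=-\lambda^2(a_1+a_2)/(Lk_l^2)$, we find

$$
f'(\tau)=\lambda-\frac{\lambda^2}L\sum_l\frac{(1-e^{-\epsilon_l\tau})(1+e^{-\epsilon_l(\beta-\tau)})}{k_l^2\,(1-e^{-\beta\epsilon_l})}+O(\lambda^3). \tag{15}
$$

This is the thermal linked-cluster result for the Bogoliubov structure factor $y_l/k_l$.

### D. Range of validity

The only approximation in Eqs. (13) and (14) is the standard saddle-point evaluation (2). We do not give a rigorous error bound for it, and we do not compute its fluctuation determinant. Corrections to $\ln G$ of order $n^0$ are therefore omitted.

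The result extends to a finite impurity mass. For an impurity initially in thermal equilibrium, the action acquires a periodic path $X(\sigma)$ with kinetic term $(M/2n)\int\dot X^2d\sigma$, and $\rho(0,\sigma)$ becomes $\rho(X,\sigma)$.

Let $\rho_*$ and $v_*$ be the pinned minimiser, evaluated at $x-X(\sigma)$. Its phase obeys

$$
\theta_\sigma+\tfrac12\theta_x^2+\frac{(\sqrt{\rho})_{xx}}{2\sqrt{\rho}}=\rho-1+\lambda\,\delta(x)\mathbf 1_{0<\sigma<\tau}.
$$

We expand the action $S$ of an arbitrary configuration about the shifted minimiser. The phase equation and the continuity equation remove all linear terms except $\dot X\int\rho v_*dx$. Since $\int\rho_*v_*dx=0$ by parity, we obtain the identity

$$
\begin{aligned}
S-f={}&\iint\Big[\frac\rho2(v-v_*)^2+\frac\rho8\Big(\partial_x\ln\frac\rho{\rho_*}\Big)^2+\frac12\big(\rho-\rho_*+\dot Xv_*\big)^2\Big]\\
&+\frac12\int\dot X^2\Big(\frac Mn-\int v_*^2\,dx\Big)d\sigma .
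\end{aligned} \tag{16}
$$

The pinned solution thus remains the global minimum, and $f$ is independent of $M$, whenever

$$
\frac Mm\ \ge\ \gamma^{-1/2}\sup_\sigma\int v_*^2\,dx . \tag{17}
$$

This condition is sufficient, and we make no claim for lighter impurities. We also do not treat an impurity injected with finite velocity, which Ref. [3] does.

## III. Results

### A. The condensate after the quench

We first apply Eq. (4) to the mean-field equations of Ref. [3] with a contact potential. These are Eqs. (3) with $\sigma=it$ and $p=q^*$. We take a uniform infinite condensate and an impurity at rest, which stays at rest by symmetry.

For real $z>0$, let $F$ be the solution that decays as $x\to+\infty$, and put $\mathsf m=-F_1/F_2$ at $x=0^+$. This Weyl function is continuous under local convergence of the field. It obeys

$$
-i\,\mathsf m_t=2V_{11}\mathsf m-(z+h)q+(z-h)q^*\mathsf m^2 .
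$$

For $\mathcal W=z+h+(z-h)|\mathsf m|^2$ this implies

$$
\mathcal W_t=-2(z-h)\,\mathrm{Im}(q^*\mathsf m)\,\mathcal W , \tag{18}
$$

so the zeros of $\mathcal W$ are conserved. Initially $\mathsf m=\kappa-z$ and $\mathcal W=2z(\kappa-z)(\kappa+h)$. For $\lambda<-2$ there is a zero at real positive $z$, where $\kappa=|h|$.

An even stationary state with unit background density satisfies $u'=1-u^2$ for $x>0$, up to a global phase. The boundary condition gives $u_0\equiv u(0)=-h\pm\sqrt{1+h^2}$. The decaying solution has $F_1+F_2\propto e^{-\kappa x}$, so

$$
\mathsf m=\frac{\kappa+u_0-z}{\kappa+u_0+z},\qquad \mathcal W=\frac{4z\kappa\,(\kappa\pm\sqrt{1+h^2})}{(\kappa+u_0+z)^2}.
$$

This does not vanish at $\kappa=|h|$. Hence, for $g_{\rm IB}<-2\hbar c$, the condensate cannot approach any such stationary state, even locally. The slow polaron formation seen at strong attraction in Ref. [3] thus has an exact counterpart: in the noiseless contact model it is never completed.

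### B. The quasi-particle residue

The residue is the squared overlap of the ground states with and without coupling. We write it as $Z=e^{-n\mathcal S+o(n)}$. Then $\mathcal S=\lim_{\tau\to\infty}[f(\tau)-E_L\tau]$ at $T=0$, where $nE_L$ is the mean-field polaron energy on the ring.

In this limit the minimiser runs from the uniform state to the polaron ground state and back. Both spectral curves are therefore known. We first take $\lambda>0$ and use

$$
z=ik,\qquad y=\sqrt{k^2-1},\qquad \delta=\arctan(h/k),\qquad Q_0=Ly .
$$

The uniform state has $\Delta_0=2ik\cos Q_0$.

**The ground-state curve.** The ground state $u>0$ satisfies

$$
u'^2=u^4-2\mu u^2+b^2,\qquad u'(0^+)=\lambda u(0),\qquad u'(L/2)=0,\qquad \int u^2dx=L .
$$

Its maximum $u_m>1$ is interior. There $u'=0$ and $u''\le0$, which give $\mu\ge b\ge u_m^2$. We define

$$
r=2k^2-\mu+\sqrt{(2k^2-\mu)^2-b^2},\qquad k\ge k_+\equiv\sqrt{(\mu+b)/2}>1 .
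$$

With $1$ replaced by $\mu$ in $V_{11}$, stationarity reads $V_x=[U,V]$. Hence $F_x=UF$ has a solution that is an eigenvector of $V$, with $F_2/F_1=-(2zu-u')/(r+u^2)$.

By the boundary condition, $F(0)$ is also an eigenvector of $\mathrm{diag}(z+h,z-h)\,\mathcal T$, with eigenvalue $(z+h)F_1(L)/F_1(0)$. This matrix has trace $\Delta_\lambda$ and determinant $z^2-h^2$. Integrating $(\ln F_1)_x$, in which the $u'$ term drops out by parity, we obtain

$$
\Delta_\lambda=2i\sqrt{k^2+h^2}\cos Q_\lambda,\qquad Q_\lambda=kL-\delta-k\int_0^L\frac{2u^2\,dx}{r+u^2}. \tag{19}
$$

At $k=k_+$ we have $r=b$ and $k(b-u^2)/(b+u^2)=-\frac12\partial_x\arctan(u'/2ku)$. Thus $Q_\lambda(k_+)=0$. The zero is of square-root type, so $k$ is an even analytic function of $Q_\lambda$ there.

**A monotonicity property.** Put $\zeta=1/2k^2$. The relation $r+b^2/r=2/\zeta-2\mu$ gives

$$
\frac1r=\frac\zeta{2-2\mu\zeta-b^2\zeta/r},\qquad
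\frac{2u^2}{r+u^2}=\frac{2u^2\zeta}{2-(2\mu-u^2)\zeta-b^2\zeta/r}.
$$

By iteration, both are power series in $\zeta$ whose coefficients are non-negative and non-decreasing in $\mu$ and $b$. Lowering $\mu$ and $b$ to $u^2$ turns the second series into $1-\sqrt{1-u^2/k^2}$. Jensen's inequality gives $\int u^{2l}dx>L$ for $l\ge2$. For $\Theta\equiv Q_0-Q_\lambda$ we conclude that

$$
\Theta-\delta=\sum_{l\ge2}c_l\,k^{1-2l},\qquad c_l>0 . \tag{20}
$$

Since $\delta'<0$, this implies $Q_\lambda'>|Q_0'\pm\delta'|$ for all $k>k_+$.

**The action as an area.** With $A(z_j)=e^{iP}$, the two curves are

$$
\cos P=\cos Q_0,\qquad \cos(P-\delta)=\cos Q_\lambda . \tag{21}
$$

For small $\lambda$, each $z_j$ is imaginary and close to $ik_j$, and $P$ is real and close to $\pi j$. Each curve consists there of two crossing branches.

By Eq. (7), $dk/d\sigma$ has the sign of $\pi j+\delta-P$ when the coupling is on, and of $\pi j-P$ when it is off. This identifies the stable and unstable branches. The $j$th point must follow, in order,

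$$
P-\pi j=\pi j-Q_0,\qquad \delta+Q_\lambda-\pi j,\qquad \delta-Q_\lambda+\pi j,\qquad Q_0-\pi j .
$$

It traces a closed quadrilateral. The switches occur at the corners $Q_\lambda=Q_j^\pm$, $k=k_j^\pm$, determined by

$$
Q_0+Q_\lambda\mp\delta=2\pi j . \tag{22}
$$

The enclosed area is

$$
I_j=-\oint P\,dk=\sum_\pm\Big[\int_{k_j}^{k_j^\pm}(Q_0-\pi j)\,dk+\int_{Q_j^\pm}^{\pi j}(\pi j-Q_\lambda\pm\delta)\frac{dk}{dQ_\lambda}\,dQ_\lambda\Big]. \tag{23}
$$

We claim that $\mathcal S=4\sum_jI_j$. Both sides vanish at $\lambda=0$, so it suffices to compare derivatives.

Only the two coupled sides of each loop depend on $\lambda$, and the corner terms cancel because the loop is closed. Differentiating $(z+h)A+(z-h)/A=\Delta_\lambda$ at fixed $z$ gives

$$
\frac{dI_j}{d\lambda}=\int\frac{\Phi\,dz_j}{Y_\lambda},\qquad \Phi=\frac{d\Delta_\lambda}{d\lambda}-\frac{A-D}2 .
$$

The first term of $\Phi$ is the derivative along the family of ground states. The second is the derivative of Eq. (6) at fixed instantaneous fields. Equation (9) therefore gives $\Phi_\infty=\frac14[\rho(0,\sigma)-dE_L/d\lambda]$, and the sum rule (10) gives

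$$
4\sum_j\frac{dI_j}{d\lambda}=\int_{\text{coupling on}}\Big[\rho(0,\sigma)-\frac{dE_L}{d\lambda}\Big]d\sigma .
$$

By Eq. (2), the right-hand side is $d\mathcal S/d\lambda$. This establishes the claim for small $\lambda$.

To extend it, let $Q_\lambda$ range over the whole real line. By Eq. (20), the left side of Eq. (22) increases from $0$ to $\infty$ with positive derivative. Every corner is thus a unique simple root for all $\lambda>0$, although $Q_j^\pm$ may become negative.

The areas (23) are consequently analytic in $\lambda$, and they are $O(j^{-4})$ locally uniformly. The action $\mathcal S$ is also analytic, because the second variation of Eq. (2) is positive definite. The identity $\mathcal S=4\sum_jI_j$ therefore holds for all $\lambda>0$.

**Summing the areas.** Fix $k>k_+$, take $Q_\lambda>0$, and put

$$
a=Q_0+Q_\lambda\mp\delta-2\pi j,\qquad a'=Q_0-Q_\lambda\mp\delta-2\pi j .
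$$

By monotonicity, $Q_j^\pm>Q_\lambda$ exactly when $a<0$, and $Q_j^\pm<-Q_\lambda$ exactly when $a'>0$. As an integral over $k$, each bracket in Eq. (23) therefore has the integrand

$$
\begin{aligned}
&(Q_0-\pi j)\big(\mathbf 1_{a<0}+\mathbf 1_{a'>0}-\mathbf 1_{Q_0<\pi j}\big)\\
&+(\pi j-Q_\lambda\pm\delta)\big(\mathbf 1_{Q_\lambda<\pi j}-\mathbf 1_{a<0}\big)-(\pi j+Q_\lambda\pm\delta)\mathbf 1_{a'>0}.
\end{aligned}
$$

With $[x]_+=\max(x,0)$, the sum over both signs is

$$
2[Q_0-\pi j]_++2[Q_\lambda-\pi j]_++\sum_\pm\big([a']_+-[a]_+\big).
$$

For $1<k<k_+$ only the first term is present, which is reproduced by setting $Q_\lambda=0$ there. Defining $\Lambda(x)=\sum_{j\ge1}[x-2\pi j]_+$, we arrive at

$$
\boxed{\;\mathcal S=4\int_1^\infty\!dk\,\Big\{\Lambda(2Q_0)+\Lambda(2Q_\lambda)+\sum_\pm\big[\Lambda(Q_0-Q_\lambda\pm\delta)-\Lambda(Q_0+Q_\lambda\pm\delta)\big]\Big\}.\;} \tag{24}
$$

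This gives the residue for every repulsive coupling and every ring length.

**Large rings.** Define

$$
s=\sqrt{1+h^2}-h,\qquad \nu=1-s,\qquad \alpha=2\nu^2/\pi .
$$

Up to exponentially small terms, $b=\mu$ and $u'=\mu-u^2$ on $0<x<L/2$. Then $u(0)\to s$, the impurity displaces $2n\nu$ bosons, and $\mu=1+2\nu/L+O(L^{-2})$. Changing the integration variable in Eq. (19) to $u$ gives, at fixed $y$ and $L\to\infty$,

$$
\Theta=\delta+\int_s^1\Big[\frac1y-\frac{2(k+y)}{(k+y)^2+u^2}\Big]du=\frac\nu y+\arctan y-\arctan\frac y{\sqrt{1+h^2}} . \tag{25}
$$

Near $y=0$, the term $\nu/y$ is replaced by $L\big(y-\sqrt{[y^2-2\nu/L]_+}\big)$.

For $x\ge0$ we have $\Lambda(x)=x^2/4\pi-x/2+w(x)$, where $w$ is $2\pi$-periodic and Lipschitz. The integrand of Eq. (24) contains

$$
w(2Q_0)+w(2Q_\lambda)-\sum_\pm w(Q_0+Q_\lambda\pm\delta).
$$

This combination oscillates rapidly with zero mean. It is bounded by a constant times $\min(1,\Theta-\delta)$, which is integrable, so its integral vanishes as $L\to\infty$. The rest of the integrand is

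$$
\frac{\Theta^2}\pi-\Theta+\sum_\pm w(\Theta\pm\delta)=\frac{\Theta^2-\delta^2}{2\pi}+\sum_\pm\Lambda(\Theta\pm\delta),
$$

where the second form holds for $k>k_+$.

We split the integral at a small value $y_*$ and use $dk=y\,dy/k$. Below $y_*$ only the term $\Theta^2/\pi$ survives. Above $y_*$ we add and subtract $\nu^2dk/(2\pi k^2y^2)$ and $2\Lambda(\nu/y)\,y\,dy$. The three singular contributions to $\mathcal S$ are

$$
\begin{aligned}
\frac{4L^2}\pi\int_0^{y_*}\Big(y-\sqrt{[y^2-2\nu/L]_+}\Big)^2y\,dy&\simeq\alpha\Big[\ln\frac{2Ly_*^2}\nu+\frac32\Big],\\
\alpha\int_{y_*}^\infty\frac{dy}{yk^3}&\simeq\alpha\Big[\ln\frac2{y_*}-1\Big],\\
8\int_{y_*}^\infty\Lambda(\nu/y)\,y\,dy=\alpha\sum_j\frac{[1-2\pi jy_*/\nu]_+^2}j&\simeq\alpha\Big[\ln\frac\nu{2\pi y_*}+\gamma_E-\frac32\Big],
\end{aligned}
$$

where $\gamma_E$ is Euler's constant. The cutoff cancels in their sum, and the subtracted remainder converges as $y_*\to0$. Hence

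$$
\boxed{\;\mathcal S=\alpha\Big[\ln\frac{2L}\pi+\gamma_E-1\Big]+R(\lambda)+o(1),\;} \tag{26}
$$

$$
R=\frac2\pi\int_1^\infty\!\Big[\Theta^2-\delta^2-\frac{\nu^2}{k^2y^2}\Big]dk+\sum_{j\ge1}\Big\{4\sum_\pm\int_1^\infty\!\big[\,|\Theta|\pm\delta-2\pi j\,\big]_+dk-\frac\alpha j\Big\}, \tag{27}
$$

with $\Theta$ the elementary function (25).

Equations (26) and (27) also hold for attraction. The integrand in Eq. (25) is positive and decreasing in $k$. For $\lambda<0$, where $s>1$, this gives $Q_0'>|Q_\lambda'\pm\delta'|$ on a large ring. The argument then applies with the two curves exchanged, which is why Eq. (27) contains $|\Theta|$.

As a check, second-order Bogoliubov perturbation theory gives

$$
\mathcal S=\frac{\lambda^2}{2L}\sum_l\frac1{k_l^3y_l}\simeq\frac{\lambda^2}{2\pi}\Big[\ln\frac{2L}\pi+\gamma_E-1\Big].
$$

Equation (26) reproduces both the logarithm and the constant, since $\alpha\simeq\lambda^2/2\pi$ and $R=O(\lambda^4)$. This is a nontrivial test, because Eq. (26) was derived for $\lambda L\gg1$, where many corners have moved to $Q_\lambda<0$.

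### C. The absorption spectrum

The spectrum $\mathcal A(\omega)=\int G(t)e^{i\omega t}dt$ has $G(-i\tau)$ as its Laplace transform. Equations (13) and (14) therefore give its envelope on the low-frequency side in parametric form:

$$
\omega=nf'(\tau),\qquad \ln\mathcal A=-n\,[f-\tau f']+o(n),\qquad 0<\tau<\beta .
$$

Near threshold and at low temperature, the result is explicit. We follow the usual matching between finite-size overlaps and edge amplitudes [9].

Far from the two switching events, the action (2) reduces to $\frac12\iint[(\rho-1)^2+v^2]$. The events act as sources of strength $\pm2\nu$ in the continuity equation. This is two-dimensional electrostatics, so

$$
f=E\tau+\alpha\ln d+\mathcal C ,
$$

where $E=\frac43-s-\frac13s^3$ is the known polaron energy [2,4]. The core contribution $\mathcal C$ does not depend on the large-scale geometry.

On a ring at $T=0$, the effective distance is $d=(L/\pi)\sinh(\pi\tau/L)$. This gives $\mathcal S=\alpha\ln(L/2\pi)+\mathcal C$, and Eq. (26) fixes

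$$
\boxed{\;\mathcal C=\alpha\,(\ln4+\gamma_E-1)+R(\lambda).\;} \tag{28}
$$

On the infinite line at finite temperature, $d=(\beta/\pi)\sin(\pi\tau/\beta)$. For $T\ll1$ and $t\gg1$, the threshold contribution to the Green's function is therefore

$$
G(t)\simeq e^{-n\mathcal C}\,e^{-inEt}\Big[\frac{\pi T}{i\sinh\pi Tt}\Big]^{n\alpha}. \tag{29}
$$

With $\Omega=\omega-nE$ and $|\Omega|\ll n\alpha$, its Fourier transform is

$$
\mathcal A(\omega)\simeq e^{-n\mathcal C}\,\frac{(2\pi T)^{n\alpha-1}}{\Gamma(n\alpha)}\,e^{\Omega/2T}\,\Big|\Gamma\Big(\frac{n\alpha}2+\frac{i\Omega}{2\pi T}\Big)\Big|^2 . \tag{30}
$$

Both formulas hold to leading order in $n$ in the exponent. The functional form and the power $n\alpha$ agree with Luttinger-liquid theory [8]. Equation (28) supplies the amplitude that this theory leaves open, so no free parameter or cutoff remains.

We can now see the size of the terms omitted in Ref. [3]. There the field evolves with half the coupling and accumulates phase at the rate $n\lambda\rho(0)$. For repulsion, a noiseless trajectory that has relaxed has

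$$
\lambda\rho(0)=\lambda\,[s(\lambda/2)]^2=\lambda-\tfrac12\lambda^2+\tfrac18\lambda^3+\dots
$$

This is the midpoint rule for the integral

$$
E=\int_0^\lambda s^2\,d\lambda'=\lambda-\tfrac12\lambda^2+\tfrac16\lambda^3+\dots
$$

The two agree through second order, which supports the use of that method at weak coupling. At strong repulsion the midpoint value falls as $4/\lambda$, whereas the true threshold tends to $4/3$.

## IV. Summary and outlook

The leading semiclassical Green's function of a heavy one-dimensional Bose polaron is governed by a unique, integrable saddle point. We reduced it to closed equations valid at finite temperature and arbitrary impurity coupling, which removes the additional approximation made for the spectrum in Ref. [3]. In the long-time limit we obtained the residue and the amplitude of the absorption edge in closed form. The same structure forbids mean-field relaxation for $g_{\rm IB}<-2\hbar c$.

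Two extensions remain open. The fluctuation determinant involves odd perturbations, which lie outside the integrable sector. For impurities lighter than the bound (17), the symmetric solution is still a saddle point, but we have not shown that it is the dominant one.
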